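\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\wcF}{\widetilde{\mathcal F}}
\newcommand{\wcG}{\widetilde{\mathcal G}}
\newcommand{\mt}{\widetilde M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title[Transverse skew Anosov foliations]{A short proof of the dichotomy for transverse skew Anosov foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbot, Fenley and Potrie proved that two transverse skew Anosov foliations with conjugate leaf space actions either contain Reeb surfaces or meet along the orbits of an Anosov flow, up to homeomorphism. We give a short proof. It also shows that the position of the image of the developing map decides which case occurs.

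\bigskip
\noindent{\bf Keywords:} Transverse foliations, Anosov flows, Reeb annuli, convergence groups.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:} 57R30, 37D20, 37C86.
\end{abstract}

\maketitle

\section{Introduction}

Two transverse foliations $\cF_1,\cF_2$ by surfaces in a closed $3$-manifold $M$ meet in a foliation by curves $\cG=\cF_1\cap\cF_2$. The model case is the pair of weak foliations of an Anosov flow, where $\cG$ is the foliation by orbits. Knowing $\cF_1$ and $\cF_2$ separately does not determine $\cG$. Indeed, Matsumoto and Tsuboi \cite{MT} moved the weak foliations of a geodesic flow into a new transverse position in which $\cG$ is not the orbit foliation.

In the unit tangent bundle of a hyperbolic surface, Fenley and Potrie \cite{FP1} traced this phenomenon to Reeb surfaces. A \emph{Reeb annulus} is a compact $\cG$-saturated annulus inside a leaf of $\cF_1$ or $\cF_2$ whose two boundary curves, in the universal cover of the annulus, are non separated leaves. A \emph{Reeb surface} is a Reeb annulus or, as in \cite[\S 10.1]{BFP}, the image in $M$ of a Reeb annulus of a finite cover. Our goal is a simple proof of the following theorem of Barbot, Fenley and Potrie.

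\begin{theorem}[{\cite[Theorem 1.3]{BFP}}]\label{thm.main}
Let $\cF_1,\cF_2$ be transverse, skew $\R$-covered Anosov foliations of a closed $3$-manifold $M$, and assume that $\pi_1(M)$ acts in conjugate ways on their leaf spaces. Then either each of $\cF_1,\cF_2$ contains a Reeb surface of $\cG$, or $\cG$ is homeomorphic to the orbit foliation of an Anosov flow.
\end{theorem}

When the foliations are transversely orientable, both leaf spaces can be identified with one copy of $\R$, on which $\pi_1(M)$ commutes with $x\mapsto x+1$ (see \S~\ref{s.background}). Recording the two leaves through a point of the universal cover gives the \emph{developing map} $\cD:\mt\to\R^2$ of \cite{BFP}. The lines $y-x\in\Z$ are graphs of conjugacies between the two actions, and we call them the \emph{diagonals}. We will prove a more precise statement.

\begin{theorem}\label{thm.oriented}
In the setting of Theorem \ref{thm.main}, assume that the foliations are transversely orientable. Let $\Phi$ be an Anosov flow whose weak stable foliation is homeomorphic to $\cF_1$. The following are equivalent:
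\begin{enumerate}
\item $\cF_1$ contains no Reeb annulus;
\item $\cF_2$ contains no Reeb annulus;
\item the image of $\cD$ misses the diagonals;
\item the non empty fibers of $\cD$ are connected;
\item $\cG$ is homeomorphic to the orbit foliation of $\Phi$.
\end{enumerate}
\end{theorem}

The implication $(3)\Rightarrow(5)$ confirms a possibility raised in \cite[Remark 7.1]{BFP}.

The proof rests on one feature of Anosov flows: a divergent sequence of deck transformations that stays bounded on the leaf space can expand at only one point of $\R/\Z$. This is a form of Thurston's convergence property \cite[\S 7]{Th}. If a fiber of $\cD$ is disconnected, a family of longer and longer arcs of $\wcG$ encloses an unbounded region. We go to infinity in this region while making one coordinate of $\cD$ extremal. This forces expansion in both coordinates, so we arrive at a diagonal. The preimage of a diagonal projects to a union of tori, and the commutativity of their fundamental groups gives two closed leaves with a Reeb annulus between them.

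Several ingredients come from \cite{BFP}: the developing map, the tori, the discs cut out by long arcs, and the plan of finding closed leaves through expansion in both directions. The two arguments that shorten the proof are the extremal choice (Lemma \ref{lem.extremal}) and the use of commutativity (Lemma \ref{lem.closed}). They replace the induction on pseudo-intervals, the Margulis measure and the analysis of periodic points in \cite[\S\S 6--9]{BFP}. We also need neither the classification of invariant graphs, nor classifying spaces of groupoids, nor the smoothing of topological Anosov flows. Much more general pairs of foliations are treated, by longer arguments, in \cite{FP2,FP3}. No result about pairs of foliations is assumed here.

In \S~\ref{s.background} we list the classical facts that we use and set up the developing map. Section \ref{s.expansion} contains the two lemmas on expansion. Disconnected fibers are treated in \S~\ref{s.disconnected} and connected fibers in \S~\ref{s.connected}, where Theorem \ref{thm.oriented} is proved. In \S~\ref{s.general} we deduce Theorem \ref{thm.main}.

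\section{Background}\label{s.background}

We write $\Gamma=\pi_1(M)$ and lift a Riemannian metric of $M$ to $\mt$. A subset of $\mt$ is \emph{bounded} if it is relatively compact, and $z_n\to\infty$ means that $z_n$ leaves every compact set. Transversality is used only through the existence of \emph{boxes}: topological charts onto a cube in which $\cF_1$ and $\cF_2$ are given by the first two coordinates. Until \S~\ref{s.general} the foliations are transversely orientable.

\subsection{Skew Anosov foliations}\label{ss.skew}

An \emph{Anosov foliation} is one that is homeomorphic to the weak stable foliation of an Anosov flow. It is \emph{skew $\R$-covered} if the leaf space of its lift to $\mt$ is a line and the flow is not orbit equivalent to a suspension. After applying a homeomorphism we assume that $\cF_1$ is the weak stable foliation of $\Phi$. The lifted flow is also denoted by $\Phi$.

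We use the following facts. The first two are due to Barbot \cite{Ba} and Fenley \cite{Fe}; see also \cite{BM}.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The leaf space of $\wcF_1$ can be identified with $\R$ so that $\Gamma$ acts by increasing homeomorphisms commuting with $x\mapsto x+1$. Every orbit of this action is dense.
\item\label{A2} The orbit space of $\Phi$ in $\mt$ is the strip $\Omega=\{(x,y): x<y<x+1\}$, with the action $\gamma(x,y)=(\gamma x,\gamma y)$. The projection $P:\mt\to\Omega$ is a principal $\R$-bundle, and its first coordinate is the projection to the leaf space of $\wcF_1$. It maps each strong stable (resp.\ unstable) leaf homeomorphically onto a maximal vertical (resp.\ horizontal) segment of $\Omega$.
\item\label{A3} The leaves of $\cF_1$ are planes and open annuli. The group $\Gamma$ is not abelian, since it has exponential growth \cite{PT}.
\end{enumerate}
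By \ref{A2}, $M$ is orientable and $\wcF_1$ is homeomorphic to the foliation of $\R^2\times\R$ by horizontal planes. Being a skew Anosov foliation too, $\cF_2$ has the same product structure in $\mt$ and the same types of leaves.

\subsection{The developing map}

We use the given conjugacy to identify the leaf space of $\wcF_2$ with the same $\R$. The projections $\mu_1,\mu_2:\mt\to\R$ to the two leaf spaces are then equivariant for the same action. Set
\[
\cD=(\mu_1,\mu_2),\qquad L_x=\mu_1^{-1}(x),\qquad E_y=\mu_2^{-1}(y).
\]
In a box of $\mt$, the function $\mu_i$ is a strictly monotone function of the $i$-th coordinate. So the fibers of $\cD$ in a box are exactly the plaques of $\wcG$, and the leaves of $\wcG$ are the components of the fibers of $\cD$. No leaf is a circle, for it would bound a disc in some $L_x$ on which $\mu_2$ has an interior extremum. Hence the leaves of $\wcG$ are properly embedded lines.

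The foliation $\cG$ is orientable, so it is the orbit foliation of a continuous flow $g^t$ \cite{Wh}, which we lift to $\mt$. (With the regularity assumed in \cite{BFP} one can use arc length.) Looking in a box around a point $b$, we see that
\begin{equation}\label{eq.box}
b_n,b_n'\to b,\quad \cD(b_n)=\cD(b_n')\quad\Longrightarrow\quad b_n'=g^{s_n}b_n \text{ for large $n$, with } s_n\to0 .
\end{equation}

\begin{lemma}\label{lem.return}
If $a_n\to a$ and $g^{T_n}a_n\to b$ with $T_n\to+\infty$, then $a$ and $b$ lie in different leaves of the same fiber of $\cD$.
\end{lemma}

\begin{proof}
By continuity $\cD(a)=\cD(b)$. If $b=g^Ta$, then \eqref{eq.box} applied to $g^Ta_n$ and $g^{T_n}a_n$ gives $T_n\to T$, a contradiction.
\end{proof}

\subsection{Tori and Reeb annuli}

Let $Z=\{\mu_2-\mu_1\in\Z\}\subset\mt$ be the preimage of the diagonals. The next two elementary lemmas correspond to part of Proposition 6.1 and to Lemma 6.2 of \cite{BFP}.

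\begin{lemma}\label{lem.tori}
The stabilizer of a component $S$ of $Z$ is abelian and acts cocompactly on $S$.
\end{lemma}

\begin{proof}
The set $Z$ is closed and $\Gamma$-invariant, and the boxes show that it is a surface saturated by $\wcG$. So it projects to a closed surface in $M$. On this surface the flow $g^t$ has no fixed point, and its orbits are transversely oriented by $\mu_1$. Each component is therefore a torus. Now $S$ is a regular cover of one of these tori, and its stabilizer is the deck group.
\end{proof}

\begin{lemma}\label{lem.reeb}
If two different leaves of $\wcG$ in $L_x\cap E_y$ project to closed leaves of $\cG$, then both $\cF_1$ and $\cF_2$ contain a Reeb annulus.
\end{lemma}

\begin{proof}
The two projections are essential simple closed curves in the leaf covered by $L_x$, which is thus an open annulus. The preimage in $L_x$ of such a curve is connected. So the two curves are different and bound a compact annulus.

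By Kneser's theorem (\cite{Kn}, \cite[Chapter I, \S 4]{HH}), a foliation of a compact annulus that is tangent to the boundary either contains a Reeb annulus or admits a transverse arc joining the two boundary circles. Along a lift of such an arc, $\mu_2$ would be strictly monotone and equal to $y$ at both ends. Hence there is a Reeb annulus. The same argument applies in $E_y$.
\end{proof}

\section{Expansion in the leaf space}\label{s.expansion}

In this section we show that expansion can occur at only one point modulo $\Z$, and that on $Z$ it forces leaves to close up. We write $|X|$ for the length of an interval $X\subset\R$.

\begin{definition}
A sequence $(\gamma_n)$ in $\Gamma$ \emph{recenters} a sequence $(z_n)$ in $\mt$ if $(\gamma_nz_n)$ is bounded. It \emph{expands at} $x\in\R$ if $\liminf|\gamma_nX|>0$ for every interval $X$ containing $x$ in its interior.
\end{definition}

Every sequence in $\mt$ can be recentered, because $M$ is compact. The following lemma can be deduced from the convergence property in \cite[\S 7]{Th}. We prove it directly.

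\begin{lemma}\label{lem.onepoint}
Let $z_n\to\infty$ with $\mu_1(z_n)$ bounded, and let $(\gamma_n)$ recenter $(z_n)$. If $(\gamma_n)$ expands at $x$ and at $y$, then $y-x\in\Z$.
\end{lemma}

\begin{proof}
The sequence $(\gamma_n)$ leaves every finite subset of $\Gamma$. Since $\mu_1(z_n)$ and $\gamma_n\mu_1(z_n)$ are bounded, \ref{A1} shows that $(\gamma_n)$ is uniformly bounded on each compact interval.

Suppose that $y-x\notin\Z$. Adding an integer to $y$, we may assume that $(x,y)$ is interior to a compact rectangle $R\subset\Omega$. The rectangles $\gamma_nR$ stay in a bounded part of the plane, and the lengths of their sides are bounded below. After passing to a subsequence, they all contain one open rectangle $R'$.

Choose $p\in P^{-1}(R')$, and non degenerate strong stable and strong unstable arcs $\sigma^s,\sigma^u$ through $p$ that project into $R'$. Let $K\subset\mt$ be compact with $P(K)=R$. There are times $t_n$ with $\gamma_n^{-1}\Phi^{t_n}(p)\in K$, and $|t_n|\to\infty$ because $\Gamma$ acts properly on $\mt$. As $\Phi$ is Anosov, the longer of the two arcs
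\[
\gamma_n^{-1}\Phi^{t_n}(\sigma^s),\qquad \gamma_n^{-1}\Phi^{t_n}(\sigma^u)
\]
has length tending to infinity.

Both are strong arcs that meet $K$ and project into $R$, and such arcs have bounded length. Indeed, by \ref{A2}, each strong leaf through a point of $K$ contains a compact arc whose projection sticks out of $R$ at both ends. This persists for nearby points, and $K$ is compact. This contradiction proves the lemma.
\end{proof}

\begin{lemma}\label{lem.closed}
Let $a\in Z$ and $y=\mu_2(a)$, and let $(z_n)$ be one of the sequences $(g^na)$, $(g^{-n}a)$. If every sequence that recenters $(z_n)$ expands at $y$, then the leaf of $\wcG$ through $a$ projects to a closed leaf of $\cG$.
\end{lemma}

\begin{proof}
Let $\Gamma_S$ be the stabilizer of the component $S$ of $Z$ containing $a$. By Lemma \ref{lem.tori} we can recenter $(z_n)$ with elements $\gamma_n\in\Gamma_S$, and these commute with every $\delta\in\Gamma_S$. For an interval $Y$ around $y$ we have $\gamma_n(\delta Y)=\delta(\gamma_nY)$, and $\delta^{-1}$ is uniformly continuous on $\R$. So $(\gamma_n)$ also expands at $\delta y$. Lemma \ref{lem.onepoint} gives
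\[
\delta y\in y+\Z\qquad\text{for every }\delta\in\Gamma_S .
\]
In particular, the points $\cD(\gamma_nz_n)$ lie in the discrete set $(y+\Z)^2$.

Pass to a subsequence along which the $\gamma_n$ are distinct and $\gamma_nz_n$ converges. Then $\cD(\gamma_nz_n)$ is eventually constant. By \eqref{eq.box}, there are $m\ne n$ such that $\gamma_mz_m$ and $\gamma_nz_n$ lie in the same leaf of $\wcG$. Thus the non trivial element $\gamma_m^{-1}\gamma_n$ preserves the leaf through $a$.
\end{proof}

\section{Disconnected fibers produce Reeb annuli}\label{s.disconnected}

This section contains the main step of the proof.

\begin{proposition}\label{prop.reeb}
If $\cD$ has a disconnected fiber, then the image of $\cD$ meets a diagonal, and both $\cF_1$ and $\cF_2$ contain a Reeb annulus.
\end{proposition}

We fix a leaf $L_x$ containing a disconnected fiber. We first build a region in which all leaves of $\wcG$ turn back, and then study it at infinity.

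\subsection{A region where leaves turn back}

The leaf space of $\wcG$ in $L_x$ is a connected $1$-manifold, on which $\mu_2$ is a local homeomorphism to $\R$. This map is not injective, so the leaf space is not Hausdorff. Take two non separated leaves, and disjoint arcs $t\mapsto p_t$ and $t\mapsto q_t$ in $L_x$ crossing them. We parametrize both arcs by the same open interval, so that $\mu_2(p_t)=\mu_2(q_t)=t$.

The set of $t$ for which $p_t$ and $q_t$ lie in the same leaf is neither empty nor the whole interval. By \eqref{eq.box} it is open, and on it $q_t=g^{T(t)}p_t$ with $T$ continuous. One of its components has an endpoint $y$ inside the parameter interval. We assume that $y$ is a left endpoint, the other case being symmetric. After exchanging $p$ and $q$ if necessary, there is $y_1>y$ such that $T$ is defined and positive on $(y,y_1]$. Since $p_y$ and $q_y$ lie in different leaves, $T(t)\to+\infty$ as $t\to y$. Let $A=\{y<\mu_2\le y_1\}$.

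\begin{lemma}\label{lem.region}
There are a compact set $\Sigma\subset\mt$ and an unbounded set $N\subset A\setminus(L_x\cup\Sigma)$ such that:
\begin{enumerate}[label=(\alph*)]
\item a connected subset of $A\setminus(L_x\cup\Sigma)$ that meets $N$ is contained in $N$;
\item if $z_n\in N$ and $z_n\to\infty$, then $\mu_2(z_n)\to y$;
\item both rays of $\wcG$ starting at a point of $N$ reach $\Sigma$, and stay in $N$ until they do.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\mt$ with $\R^2\times\R$ so that $\mu_2$ is the last coordinate (\S~\ref{ss.skew}). Let $\Sigma$ be the union of the straight segments $[q_t,p_t]$ for $t\in[y,y_1]$. For $t\in(y,y_1]$, let $I_t$ be the arc of $\wcG$ from $p_t$ to $q_t$, and let $\theta_t$ be the loop in the plane $E_t$ formed by $I_t$ and $[q_t,p_t]$. These loops need not be simple. They depend continuously on $t$ and lie in $L_x\cup\Sigma$. Define
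\[
N=\{z\in A\setminus(L_x\cup\Sigma)\ :\ \theta_{\mu_2(z)}\text{ has non zero winding number around }z\}.
\]

The winding number is locally constant on $A\setminus(L_x\cup\Sigma)$, which gives (a). For each $t_0>y$, the loops $\theta_t$ with $t\in[t_0,y_1]$ stay in a compact set. Hence $N\cap\{\mu_2\ge t_0\}$ is bounded, which gives (b). A ray starting in $N$ is unbounded, misses $L_x$, and has constant $\mu_2$. By (b) it leaves $N$, and by (a) it can do so only at $\Sigma$. This gives (c).

Finally, crossing $I_t$ in $E_t$ at a point outside $\Sigma$ changes the winding number by $\pm1$. So $I_t\setminus\Sigma\subset\overline N$. As $t\to y$, the arcs $I_t$ accumulate on the whole forward ray of $p_y$. Therefore $N$ is unbounded.
\end{proof}

\subsection{Going to infinity in the region}

\begin{lemma}\label{lem.extremal}
The region $N$ has the following properties.
\begin{enumerate}[label=(\roman*)]
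\item If $z_n\in\overline N$ and $z_n\to\infty$, then every sequence that recenters $(z_n)$ expands at $y$.
\item There are $\lambda\in\R$ and $z_n\to\infty$ in $N$, with $\mu_1(z_n)\to\lambda$, such that every sequence that recenters $(z_n)$ expands at $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_n\to\infty$ in $N$ and let $(\gamma_n)$ recenter $(z_n)$. The points $\gamma_nz_n$ lie in a compact set, which is covered by finitely many small boxes. So there is $\eps>0$ with the following property. From each $\gamma_nz_n$ start four arcs of diameter at most $1$, which $\cD$ maps homeomorphically onto the segments of length $\eps$ pointing up, down, left and right from $\cD(\gamma_nz_n)$. Applying $\gamma_n^{-1}$, we get four arcs starting at $z_n$. They tend to infinity with $z_n$, so they miss $\Sigma$ for large $n$.

(i) Moving each $z_n$ a distance at most $1$, we may assume that $z_n\in N$. Let $\sigma_n$ be the upward arc from $z_n$. It misses $L_x$, because $\mu_1$ is constant on it. By (a), the subarc $\sigma_n\cap A$ lies in $N$, and by (b), $\mu_2$ tends to $y$ uniformly on this subarc. So for large $n$ the arc $\sigma_n$ does not reach the level $y_1$, and the intervals $\mu_2(\sigma_n)$ shrink to $y$. Their images under $\gamma_n$ have length $\eps$. Hence $(\gamma_n)$ expands at $y$.

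(ii) By (c) we have $\mu_1(N)\subset\mu_1(\Sigma)$. Since $N$ is unbounded, we get a finite number
\[
d=\limsup_{z\in N,\ z\to\infty}|\mu_1(z)-x| .
\]
Choose $z_n\to\infty$ in $N$ with $\mu_1(z_n)\to\lambda$ and $|\lambda-x|=d$, and let $(\gamma_n)$ recenter $(z_n)$. Of the left and right arcs from $z_n$, let $\sigma_n$ be the one along which $\mu_1$ moves away from $x$. It lies in $A$ and misses $L_x$, so by (a) it lies in $N$ for large $n$. By the definition of $d$,
\[
|\mu_1(z_n)-x|\ \le\ |\mu_1(z)-x|\ \le\ d+o(1)\qquad\text{uniformly for } z\in\sigma_n .
\]
So the intervals $\mu_1(\sigma_n)$ shrink to $\lambda$. Their images under $\gamma_n$ have length $\eps$. Hence $(\gamma_n)$ expands at $\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.reeb}]
Take $z_n$ and $\lambda$ from Lemma \ref{lem.extremal}(ii). A sequence that recenters $(z_n)$ expands at both $\lambda$ and $y$. By Lemma \ref{lem.onepoint}, the point $(\lambda,y)$ is on a diagonal.

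By (c), each $z_n$ lies on an arc of $\wcG$ with interior in $N$ and with endpoints $a_n$ and $b_n=g^{T_n}a_n$ in $\Sigma$, where $T_n>0$. Since $z_n\to\infty$, we have $T_n\to+\infty$. Pass to a subsequence so that $a_n\to a$ and $b_n\to b$. By Lemma \ref{lem.return}, $a$ and $b$ lie in different leaves of the fiber over $(\lambda,y)$. In particular $a,b\in Z$.

The forward ray of $a$ and the backward ray of $b$ lie in $\overline N$. By Lemma \ref{lem.extremal}(i) and Lemma \ref{lem.closed}, the leaves through $a$ and $b$ project to closed leaves. Lemma \ref{lem.reeb} now provides the Reeb annuli.
\end{proof}

\section{Connected fibers give the Anosov flow}\label{s.connected}

In this section we assume that all non empty fibers of $\cD$ are connected, so that each is a single leaf of $\wcG$.

\begin{lemma}\label{lem.misses}
The image of $\cD$ misses the diagonals.
\end{lemma}

\begin{proof}
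Suppose that $Z_k=\{\mu_2-\mu_1=k\}$ is non empty for some $k\in\Z$. The map $\mu_1:Z_k\to\R$ is open, as one sees in boxes, and it has connected fibers. Its image is open and $\Gamma$-invariant, so it is all of $\R$ by \ref{A1}. It follows that $Z_k$ is connected. Thus $Z_k$ is a component of $Z$ with stabilizer $\Gamma$. By Lemma \ref{lem.tori} the group $\Gamma$ is abelian, contradicting \ref{A3}.
\end{proof}

The rest is a classical averaging argument (see \cite{Gh,Ba} and \cite[\S 5]{MT}), which we include in full.

\begin{proposition}\label{prop.anosov}
There is a homeomorphism of $M$ sending the leaves of $\cG$ to the orbits of $\Phi$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.misses}, the image of $\cD$ lies between two consecutive diagonals. After adding an integer to $\mu_2$, it lies in $\Omega$. The quotient by $\Gamma$ of the set of pairs $(p,q)$ with $\cD(p)=P(q)$ is a principal $\R$-bundle over $M$, so it has a section. This gives a continuous equivariant map $h:\mt\to\mt$ with $P\circ h=\cD$. Write
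\[
h(g^tp)=\Phi^{u(t,p)}h(p).
\]
The function $u$ is continuous, is $\Gamma$-invariant in $p$, and satisfies $u(t+s,p)=u(t,p)+u(s,g^tp)$.

We claim that $u(T,\cdot)$ has no zero for some $T>0$. Otherwise there are $T_n\to+\infty$ and a bounded sequence $(p_n)$ with $h(g^{T_n}p_n)=h(p_n)$. Since $h$ is at bounded distance from the identity, $(g^{T_n}p_n)$ is bounded too. Passing to a subsequence, Lemma \ref{lem.return} gives a disconnected fiber. This proves the claim. As $M$ is compact and connected, $u(T,\cdot)$ has constant sign and is bounded away from zero.

Now define
\[
h_1(p)=\Phi^{v(p)}h(p),\qquad v(p)=\frac1T\int_0^Tu(s,p)\,ds .
\]
Then $h_1(g^tp)=\Phi^{w(t)}h(p)$, where
\[
w(t)=\frac1T\int_t^{t+T}u(s,p)\,ds,\qquad w'(t)=\frac1T\,u(T,g^tp).
\]
So $h_1$ maps each leaf of $\wcG$ bijectively onto an orbit of $\Phi$. Different leaves go to different orbits, because $P\circ h_1=\cD$. Being continuous, injective and equivariant, $h_1$ induces a continuous injection of $M$ into itself. By invariance of domain this is a homeomorphism.
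\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.oriented}]
By Proposition \ref{prop.reeb}, each of (1), (2) and (3) implies (4). By Lemma \ref{lem.misses} and Proposition \ref{prop.anosov}, (4) implies (3) and (5). If (5) holds, the leaf space of $\wcG$ is homeomorphic to $\Omega$. It is then Hausdorff, which gives (1) and (2).
\end{proof}

\section{Removing the orientability assumption}\label{s.general}

It remains to treat foliations that are not transversely orientable. For these, the first alternative of Theorem \ref{thm.main} always holds.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Since the two actions are conjugate, the same subgroup $\Gamma_0\subset\Gamma$ preserves the orientation of each leaf space. If $\Gamma_0=\Gamma$, we apply Theorem \ref{thm.oriented}.

Otherwise, $M_0=\mt/\Gamma_0$ is a double cover of $M$, and the lifted foliations satisfy the hypotheses of Theorem \ref{thm.oriented}. Choose the coordinate on the first leaf space by applying \ref{A1} to $M_0$, and carry it to the second by the given conjugacy. Then $\mu_1$ and $\mu_2$ are equivariant for one and the same action of the whole group $\Gamma$.

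An element $\gamma\notin\Gamma_0$ acts on $\R$ by a decreasing map. So for any $p\in\mt$, the function $\mu_2-\mu_1$ either vanishes at $p$ or has opposite signs at $p$ and $\gamma p$. Since $\mt$ is connected, the image of $\cD$ meets the diagonal $y=x$. By Theorem \ref{thm.oriented}, both lifted foliations in $M_0$ contain Reeb annuli. These project to Reeb surfaces in $\cF_1$ and in $\cF_2$.
\end{proof}

\end{document}
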